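\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title{Sharp sublevel estimates and ground states of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Georgiev, Mukherjee and Steinerberger bounded the first eigenvalue of $-d^2/dx^2+V$ through the sublevel sets of $V$. We find the optimal constant ($0.638\ldots$ in place of $1/250$) and its analogue in every dimension. We then prove two-sided sublevel estimates for the cross-sections of any bounded convex domain $\Omega\subset\R^n$ with a bounded convex potential. They produce a box with sides $L_1\gtrsim\dots\gtrsim L_n$ that gives the position, orientation and size of the ground state $u$; in particular
$$\|u\|_{L^2}^2\sim L_1\cdots L_n\|u\|_{L^\infty}^2\qquad\mbox{and}\qquad\lambda_2-\lambda_1\sim L_1^{-2}.$$
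This answers a question of Beck. As an application we find the optimal constant $A_n$ in van den Berg's inequality
$$\|u\|_{L^\infty}\le\frac{A_n+o(1)}{\rho^{n/2}}\left(\frac{\rho}{D}\right)^{1/6}\|u\|_{L^2}\qquad(D/\rho\to\infty)$$
for the Laplacian on convex domains with inradius $\rho$ and diameter $D$. Double cones are extremal.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction and results}
Let $\lambda_1$ be the bottom of the spectrum of
$$-\Delta+V\qquad\mbox{on an open set }\Omega\subset\R^n,\mbox{ with Dirichlet conditions},$$
and let $w_V(y)=|\{x\in\Omega:V(x)\le y\}|$. For $V\ge0$ on an interval, Georgiev, Mukherjee \& Steinerberger \cite{gms} proved that
$$\lambda_1\ge\frac1{250}\inf_{y>0}\left(\frac1{w_V(y)^2}+y\right),$$
and that the reverse inequality holds with constant $\pi^2$ when the sublevel sets are intervals. They asked for a better constant and for versions in higher dimensions. We begin with the constant. Let $\omega_n$ be the volume of the unit ball and put
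$$c_n=\inf\operatorname{spec}\left(-\Delta+\big(1-\omega_n^{-2/n}|x|^{-2}\big)_+\right)\qquad\mbox{on }L^2(\R^n).$$

\begin{theorem}\label{th:const}
For every open $\Omega\subset\R^n$ and every locally integrable $V\ge0$,
$$\lambda_1\ge c_n\inf_{y>0}\left(\frac1{w_V(y)^{2/n}}+y\right),$$
and $c_n$ is optimal. We have $c_n=1$ for $n\ge4$, and $c_1=k^2=0.638\ldots$, where $k\in(0,1)$ solves
$$1+k\tan\frac k2=\kappa\,\frac{K_1(\kappa/2)}{K_0(\kappa/2)},\qquad\kappa=\sqrt{1-k^2},$$
and $K_0,K_1$ are the modified Bessel functions.
\end{theorem}

If $V$ is only bounded below, the theorem applies to $V-\inf V$.

For $n\ge2$ the volume of sublevel sets cannot give a matching upper bound, as long rectangles show: a ground state has $n$ length scales. We now construct them. From here on $\Omega$ is bounded and convex, $V$ is bounded and convex (for instance $V=0$), and $u>0$ is the ground state. Constants $c,C$ and those implicit in $\lesssim$ and $\sim$ depend only on $n$, unless we say otherwise.

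Start with $E_n=\R^n$ and do the following for $k=n,n-1,\dots,1$. For $x$ in the orthogonal projection of $\Omega$ onto the $k$-dimensional subspace $E_k$, let
$$V_k(x)=\mbox{the first Dirichlet eigenvalue of }-\Delta+V\mbox{ on the cross-section }\Omega\cap(x+E_k^\perp),$$
with $V_n=V$. This function is convex (see \S\ref{sec:two}). Put $m_k=\inf V_k$ and
$$w_k(y)=\mbox{the minimal width of }\{x\in E_k:V_k(x)<m_k+y\},\qquad y>0.$$
Since $w_k$ is positive, bounded, nondecreasing and concave, there is a unique $L_k>0$ with
$$w_k(L_k^{-2})=L_k.$$
Let $e_k\in E_k$ be any unit vector in whose direction $S_k=\{V_k<m_k+L_k^{-2}\}$ has width $L_k$, and set $E_{k-1}=E_k\cap e_k^\perp$. We end with an orthonormal basis $e_1,\dots,e_n$ and a box
$$Q=\{x\in\R^n:x\cdot e_k\in I_k\mbox{ for all }k\},\qquad I_k=\{x\cdot e_k:x\in S_k\},$$
with sides $L_1,\dots,L_n$. Only eigenvalue problems of dimension less than $n$ enter the construction.

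\begin{theorem}\label{th:main}
For every $1\le k\le n$,
$$\lambda_1-m_k\sim\frac1{L_k^2}\sim\inf_{y>0}\left(\frac1{w_k(y)^2}+y\right).$$
\end{theorem}

For $n=1$ this is the estimate of \cite{gms} for convex potentials. In general $L_1\gtrsim\dots\gtrsim L_n$, and the difficulty is that $L_k^{-2}$ may be arbitrarily small compared with the kinetic energy in the cross-sections. This precision is enough to determine the ground state.

\begin{theorem}\label{th:shape}
Place the origin at the center of $Q$. Then, for all $x\in\Omega$ and all unit vectors $e$,
\begin{gather}
\|u\|_{L^2}^2\sim L_1\cdots L_n\|u\|_{L^\infty}^2,\qquad u(x)\lesssim\|u\|_{L^\infty}\exp\Big(-c\sum_k\frac{|x\cdot e_k|}{L_k}\Big),\label{eq:norm}\\
\|\partial_eu\|_{L^2}^2\sim\sum_k\frac{(e\cdot e_k)^2}{L_k^2}\,\|u\|_{L^2}^2,\qquad\lambda_2-\lambda_1\sim\frac1{L_1^2}.\label{eq:der}
\end{gather}
For $0<\delta<1$ the set $\{u\ge\delta\|u\|_{L^\infty}\}$ contains a translate of $c_{n,\delta}Q$ and lies in $C_{n,\delta}Q$.
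\end{theorem}

For $n=2$ and $V=0$ the number $L_1$ is comparable to the length scale of Jerison \cite{jer}, and this description of $u$ goes back to Jerison and Grieser \& Jerison \cite{gj}. The first two steps of the recursion are due to Beck \cite{beck1}, who obtained the eigenvalue and level set estimates in the plane for potentials with $V^{-1/2}$ concave. He also treated a class of flat three-dimensional domains (see the introduction of \cite{beck2}). In \cite[\S4]{beck3} he asked whether length scales governing $u$ can be defined in higher dimensions. Theorem \ref{th:shape} gives a positive answer for all convex domains.

\subsection{An application}
Let $V=0$ and $n\ge2$, and let $\rho$ and $D$ be the inradius and diameter of $\Omega$. Guided by thin sectors, van den Berg \cite{vdb} conjectured that $\|u\|_{L^\infty}\lesssim\rho^{-n/2}(\rho/D)^{1/6}\|u\|_{L^2}$. This was proved for $n=2$ in \cite{gms}, and for all $n$ by Beck \cite{beck3}, whose stronger result is equivalent to
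\begin{equation}\label{eq:beck}
\|u\|_{L^\infty}\lesssim\frac1{\rho^{n/2}}\left(\frac{\rho^n}{|\Omega|}\right)^{1/6}\|u\|_{L^2}.
\end{equation}
Theorem \ref{th:shape} replaces this one-sided bound by the true order of magnitude, and implies it in a few lines. It also lets us find the optimal constant for long domains. Let $\psi$ be the $L^2$-normalized ground state of the unit ball of $\R^{n-1}$, let $\mu$ be its eigenvalue, and let $-\sigma=-1.0187\ldots$ be the largest zero of the derivative of the Airy function $\Ai$.

\begin{theorem}\label{th:vdb}
Uniformly over convex domains in $\R^n$, as $D/\rho\to\infty$,
$$\|u\|_{L^\infty}\le\frac{A_n+o(1)}{\rho^{n/2}}\left(\frac\rho D\right)^{1/6}\|u\|_{L^2},\qquad A_n=\frac{\psi(0)}{\sqrt\sigma}\left(\frac\mu2\right)^{1/6}.$$
The double cones $\{(t,y)\in\R\times\R^{n-1}:|y|+2|t|/D<1\}$ give asymptotic equality.
\end{theorem}

In the plane $A_2=1.026\ldots$ and thin rhombi are extremal. The term $o(1)$ cannot be dropped, since the disk requires a constant larger than $1.2$. We do not determine the best constant at a fixed ratio $D/\rho$.

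\section{Proofs}

\subsection{Proof of Theorem \ref{th:const}}
\begin{proof}
We use rearrangement, as in \cite{gms}, but compare with a single extremal potential. Let $M$ be the infimum in the statement; we may assume $M>0$. Put $W_M=(M-\omega_n^{-2/n}|x|^{-2})_+$. For $0<y<M$ the set $\{W_M\le y\}$ is a centered ball of volume $(M-y)^{-n/2}\ge w_V(y)$. Thus, if $f^*$ is the symmetric decreasing rearrangement of $f\in C_c^\infty(\Omega)$,
$$\int Vf^2\ge\int_0^M\int_{\{V>y\}}f^2\,dx\,dy\ge\int_0^M\int_{\{W_M>y\}}(f^*)^2\,dx\,dy=\int W_M(f^*)^2.$$
The P\'olya--Szeg\H o inequality and scaling give $\lambda_1\ge\inf\operatorname{spec}(-\Delta+W_M)=c_nM$. For $V=W_1$ on a large centered ball we have $M\ge1$, while $\lambda_1\to c_n$ as the radius grows. So $c_n$ is optimal.

Clearly $c_n\le1$. For $n\ge4$ the inscribed cube gives $\omega_n^{-2/n}\le n/4\le(n-2)^2/4$, and Hardy's inequality yields $c_n=1$. For $n=1$ the equation $-f''+W_1f=k^2f$ is solved by $\cos kx$ for $|x|<1/2$ and by $|x|^{1/2}K_0(\kappa|x|)$ for $|x|>1/2$. The equation in the theorem says that the logarithmic derivatives agree at $1/2$. It has a root, because its left side is the smaller one as $k\to0$ and the larger one as $k\to1$. Any root gives a positive $L^2$ eigenfunction, so $k^2=c_1$.
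\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:two}
We place the origin at the center of $Q$ and write $x_j=x\cdot e_j$ and $\xi_j=x_j/L_j$. For $0\le k<n$ and $x\in E_k$ we use $\xi=(\xi_{k+1},\dots,\xi_n)$ as coordinates on the cross-section $\Omega_x$ over $x$, and take $L^2$ norms $\|\cdot\|$ with respect to $d\xi$. Let $H_x$ be the Dirichlet operator $-\Delta+V$ on this cross-section. Its form is
$$q_x(f)=\int\Big(\sum_{j>k}L_j^{-2}|\partial_{\xi_j}f|^2+Vf^2\Big)d\xi,\qquad f\in H_0^1(\Omega_x).$$
The case $k=0$ is the operator on $\Omega$ itself. Functions are always extended by zero.

We need the following fact from the work of Brascamp \& Lieb \cite[\S6]{bl}:
\begin{equation}\label{eq:bl}
\mbox{if $g(\xi)$ is bounded and log-concave, then $(e^{-tH_x}g)(\xi)$ is log-concave jointly in $(x,\xi)$.}
\end{equation}
Indeed, by the Feynman--Kac formula this function is the limit of $(1_\Omega e^{-tV/N}e^{t\Delta'/N})^Ng$, where $\Delta'$ is the Laplacian of $E_k^\perp$, and each factor preserves joint log-concavity by Pr\'ekopa's theorem on marginals. Letting $t\to\infty$ shows that the ground state of $H_x$ is log-concave, and that $V_k(x)=-\lim t^{-1}\log\|e^{-tH_x}1\|$ is convex.

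\begin{lemma}\label{lem:lc}
Let $f\in H^1(\R^d)$ be log-concave, with $\int f^2=1$ and $\int(|\nabla f|^2+|\xi|f^2)\le A$. There are $c,C>0$, depending only on $d$ and $A$, and a point $z$ with $|z|\le C$ such that
$$c\,1_{B(z,c)}(\xi)\le f(\xi)\le Ce^{-c|\xi|}.$$
\end{lemma}

\begin{proof}
At least half of the mass of $f^2$ lies in $B=B(0,2A)$. If $a^2|B|=1/4$, the convex set $B\cap\{f\ge a\}$ carries mass at least $1/4$. Sobolev's inequality bounds $f$ in some $L^p$ with $p>2$, so this set has volume at least $c$. Hence it contains a ball $B(z,r)$ with $r\ge c$. For any $\xi$ we have $f^2\ge af(\xi)$ on $B((\xi+z)/2,r/2)$, so $f(\xi)\le C$. The convex set $\{f\ge a/2\}$ contains $B(z,r)$ and has volume at most $4/a^2$, so it lies in $B(z,R)$ with $R\le C$. Log-concavity on rays from $z$ gives $f(\xi)\le f(z)2^{-|\xi-z|/R}$ for $|\xi-z|\ge R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
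Since $w_k$ is nondecreasing, the infimum in the statement lies between $L_k^{-2}$ and $2L_k^{-2}$. It remains to estimate $\lambda_1-m_k$. The lower bound comes from slicing. For the upper bound the usual test function is built from the ground states of the cross-sections \cite{jer,beck1}, whose dependence on $x$ is hard to control. We run the heat flow in each cross-section for time $L_k^2$ instead. The result is jointly log-concave, and this bounds its $x$-derivative.

\medskip
\textit{Step 1} (Slicing). We first claim that
\begin{equation}\label{eq:growth}
V_j(x)-m_j\ge L_j^{-2}\max(1,|\xi_j|)\qquad\mbox{if }|\xi_j|\ge1/2.
\end{equation}
Say $\xi_j\ge1/2$. Take $z\in S_j$ with $V_j(z)<m_j+\varepsilon$, and let $\zeta=z_j/L_j\in(-1/2,1/2)$. The segment from $z$ to $x$ meets the hyperplane $\{\xi_j=1/2\}$ outside $S_j$. By convexity,
$$V_j(x)-V_j(z)\ge\frac{\xi_j-\zeta}{1/2-\zeta}\,(L_j^{-2}-\varepsilon)\ge\Big(\xi_j+\frac12\Big)(L_j^{-2}-\varepsilon),$$
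and \eqref{eq:growth} follows as $\varepsilon\to0$.

Let $0\le k<j\le n$, $x\in E_k$ and $f\in H_0^1(\Omega_x)$. Applying the definition of $V_j$ in the variables $x_{j+1},\dots,x_n$, as in \cite[\S2]{beck3}, we get
\begin{equation}\label{eq:slice}
q_x(f)\ge\int\big(L_j^{-2}|\partial_{\xi_j}f|^2+V_jf^2\big)d\xi.
\end{equation}
In particular $m_n\le\dots\le m_1\le\lambda_1$. Combining \eqref{eq:growth} and \eqref{eq:slice},
\begin{equation}\label{eq:key}
\int\big(|\partial_{\xi_j}f|^2+|\xi_j|f^2\big)d\xi\le\|f\|^2+L_j^2\big(q_x(f)-m_j\|f\|^2\big).
\end{equation}
Now take $k=0$ and $f=u$ in \eqref{eq:slice}. By \eqref{eq:growth} and Theorem \ref{th:const}, applied on lines with the potential $1_{\{|\xi_j|\ge1/2\}}$,
\begin{equation}\label{eq:lower}
\lambda_1-m_j\ge c_1L_j^{-2}.
\end{equation}

\textit{Step 2} (The induction). We prove $\lambda_1-m_k\lesssim L_k^{-2}$ by downward induction on $k$. After dilating and adding a constant to $V$, we may assume $L_k=1$ and $m_k=0$, and must show $\lambda_1\lesssim1$. The convex set $S_k$ has minimal width $1$, so by John's lemma it contains a $k$-dimensional ball $B(x_0,2r)$ with $r\sim1$. Fix a standard bump function $\chi\in C_c^\infty(B(x_0,r))$. If $k=n$, testing with $\chi$ gives the claim.

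Let $k<n$. For $j>k$, \eqref{eq:lower} and the inductive hypothesis give $c_1\le\lambda_1\le\lambda_1-m_j\lesssim L_j^{-2}$. Hence $L_j\lesssim1$ and $0\le-m_j\lesssim L_j^{-2}$, and \eqref{eq:key} becomes
\begin{equation}\label{eq:key2}
\int\big(|\partial_{\xi_j}f|^2+|\xi_j|f^2\big)d\xi\le C\|f\|^2+L_j^2q_x(f),\qquad j>k.
\end{equation}

\textit{Step 3} (Heat flow in the cross-sections). Put $g(\xi)=e^{-|\xi|}$ and
$$F(x,\cdot)=F_x=e^{-H_x}g,\qquad x\in S_k.$$
The normalized ground state $\phi_x$ of $H_x$ has eigenvalue $V_k(x)\in[0,1)$. By \eqref{eq:key2}, Lemma \ref{lem:lc} applies to $\phi_x$, so $\langle g,\phi_x\rangle\gtrsim1$. Since $H_x\ge0$, the spectral theorem gives
\begin{equation}\label{eq:spec}
\|F_x\|\sim1,\qquad\|H_xF_x\|\lesssim1,\qquad q_x(F_x)\lesssim1.
\end{equation}
By \eqref{eq:bl} and \eqref{eq:key2}, Lemma \ref{lem:lc} also applies to $F_x/\|F_x\|$. So there are points $z_x$ with
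\begin{equation}\label{eq:F}
|z_x|\lesssim1,\qquad F_x(z_x)\gtrsim1,\qquad F_x(\xi)\lesssim e^{-c|\xi|}.
\end{equation}
Expanding the gradient of a product, and using \eqref{eq:spec} and \eqref{eq:F},
$$q_x(\xi_jF_x)=\langle\xi_j^2F_x,H_xF_x\rangle+L_j^{-2}\|F_x\|^2\lesssim L_j^{-2}.$$
Applying \eqref{eq:key2} to $F_x$ and to $\xi_jF_x$ therefore gives
\begin{equation}\label{eq:weight}
\|(1+|\xi_j|)\,\partial_{\xi_j}F_x\|\lesssim1,\qquad j>k.
\end{equation}

\textit{Step 4} (The derivative in $x$). On the part of $\Omega$ over $S_k$, the function $\Phi=-\log F$ is finite and convex, and $\Phi\ge-C$ by \eqref{eq:F}. Let $(x,\xi)$ be a point of differentiability with $x\in B(x_0,r)$. Let $x'\in S_k$ be the point at distance $r$ from $x$ in the direction of $\nabla_x\Phi(x,\xi)$ (any direction if this vector is zero). By \eqref{eq:F} and convexity,
$$C\ge\Phi(x',z_{x'})\ge\Phi(x,\xi)+r|\nabla_x\Phi(x,\xi)|+\nabla_\xi\Phi(x,\xi)\cdot(z_{x'}-\xi).$$
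Multiplying by $F$, we obtain
$$|\nabla_xF|\lesssim F+\sum_{j>k}(1+|\xi_j|)\,|\partial_{\xi_j}F|.$$
By \eqref{eq:weight}, $\|\nabla_xF(x,\cdot)\|\lesssim1$ for almost every $x\in B(x_0,r)$.

Thus the locally Lipschitz function $G=\chi(x)F(x,\xi)$ belongs to $H^1(\Omega)$. Its restriction to each cross-section is in $H_0^1(\Omega_x)$. By the divergence theorem, its trace satisfies $G\nu_j=0$ almost everywhere on $\partial\Omega$ for $j>k$, where $\nu$ is the outer normal. Over the support of $\chi$ we have $\nu\notin E_k$, because this support lies in the interior of the projection of the convex set $\Omega$. Hence $G\in H_0^1(\Omega)$, and
$$\lambda_1\le\frac{\int\big(\|\nabla_xG(x,\cdot)\|^2+\chi(x)^2q_x(F_x)\big)dx}{\int\chi(x)^2\|F_x\|^2\,dx}\lesssim1.$$
This closes the induction. Since $m_n\le\dots\le m_1$, we also get $L_1\gtrsim\dots\gtrsim L_n$.
\end{proof}

\subsection{Proof of Theorem \ref{th:shape}}
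\begin{proof}
Regard $u$ as a function of $\xi\in\R^n$, normalized by $\int u^2d\xi=1$. By Theorem \ref{th:main} and \eqref{eq:key} with $k=0$, Lemma \ref{lem:lc} applies:
\begin{equation}\label{eq:u}
c\,1_{B(z,c)}\le u\le Ce^{-c|\xi|}.
\end{equation}
This gives \eqref{eq:norm} and the outer bound on the superlevel sets. If $\xi^*$ is the maximum point, then $u\ge(c/C)^\varepsilon u(\xi^*)$ on the ball $(1-\varepsilon)\xi^*+\varepsilon B(z,c)$. Choosing $\varepsilon$ small in terms of $n$ and $\delta$ gives the inner bound.

For a unit vector $\theta$ we have $\|\theta\cdot\nabla_\xi u\|\lesssim1$ by \eqref{eq:key}. Conversely, integration by parts and \eqref{eq:u} give
$$1\le2\|(\theta\cdot\xi)u\|\,\|\theta\cdot\nabla_\xi u\|\lesssim\|\theta\cdot\nabla_\xi u\|.$$
In the original variables this is the first part of \eqref{eq:der}.

Finally, let $p$ be the probability measure proportional to $u^2dx$. By the ground state representation, $\lambda_2-\lambda_1$ is the infimum of $\int|\nabla g|^2dp/\operatorname{Var}_p(g)$. The choice $g=x_1$ and \eqref{eq:u} show that it is $\lesssim L_1^{-2}$. For every log-concave probability measure, this infimum is at least a universal constant times $(\int|x|^2dp)^{-1}$; see Kannan, Lov\'asz \& Simonovits \cite{kls} and Bobkov \cite{bob}. By \eqref{eq:u}, $\int|x|^2dp\lesssim\sum L_k^2\lesssim L_1^2$.
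\end{proof}

\subsection{Proof of Theorem \ref{th:vdb}}
We will show that the mass of $u^2$ along a diameter satisfies two differential inequalities in the limit, one for each endpoint. We first solve the resulting one-dimensional problem.

\begin{lemma}\label{lem:airy}
Let $f$ be continuous and log-concave on $\R$ with $\int f^2=1$. Put $s(x)=\int_{-\infty}^xf^2$ and $P=-f^2(\log f)''$. Suppose that $a,b\ge0$, $a+b=1$ and
$$bP\le s,\qquad aP\le1-s$$
as distributions on $\{f>0\}$. Then $\max f^2\le2^{-2/3}/\sigma$. The normalized ground state of $-d^2/dx^2+2|x|$ attains this value.
\end{lemma}

\begin{proof}
Assume $b\le a$ and put $\beta=b/a\in[0,1]$. Replace $f^2(x)$ by $a^{1/3}f^2(a^{1/3}x)$. The hypothesis becomes $P\le P_\beta(s):=\min(s/\beta,1-s)$, and we must bound $(1+\beta)^{1/3}\max f^2$. Since $P$ is nonnegative and bounded, $\log f$ is locally $C^{1,1}$ on $\{f>0\}$. Write $f^2=I(s)$. Then $I$ is continuous on $[0,1]$, vanishes at the endpoints, and satisfies $I''=-2P/I^2$.

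Let $\phi$ be the ground state of $-d^2/dx^2+W$, where $W=x$ for $x>0$ and $W=|x|/\beta$ for $x<0$. For $\beta=0$ this means a Dirichlet condition at $0$. The eigenvalue $E=E(\beta)$ is nonincreasing in $\beta$, and $E(1)=\sigma$. The function
$$-\phi^2(\log\phi)''=\phi'^2+(E-W)\phi^2$$
has derivative $-W'\phi^2$ and vanishes at infinity. So after $L^2$-normalization $\phi$ satisfies $P=P_\beta(s)$; let $J$ be its function $I$. On a component of $\{I>J\}$ the difference $I-J$ would be convex and vanish at both ends. Hence $I\le J$.

Now normalize by $\phi(x)=\Ai(x-E)$ for $x\ge0$. The maximum of $\phi$ is $\Ai(-\sigma)$, attained at $E-\sigma\ge0$. The mass on $x>0$ is $N=\int_{-E}^\infty\Ai^2$. The mass on $x<0$ is $\beta N$, by continuity of the displayed function at $0$. Therefore
$$(1+\beta)^{1/3}\max f^2\le\frac{\Ai(-\sigma)^2}{(1+\beta)^{2/3}N}.$$
For $\beta=1$ we have $N=\sigma\Ai(-\sigma)^2$, and the right side is $2^{-2/3}/\sigma$. Undoing the scaling gives the last assertion. It remains to show that $(1+\beta)^{2/3}N$ is nonincreasing on $(0,1]$. The case $\beta=0$ then follows by letting $\beta\to0$, since $E(0)\ge E(\beta)$.

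The Feynman--Hellmann formula gives $E'=-\int_{-\infty}^0|x|\phi^2\big/\big(\beta^2(1+\beta)N\big)$, and $dN/dE=\phi(0)^2$. Hence
$$\frac d{d\beta}\log\big((1+\beta)^{2/3}N\big)=\frac{2/3-R}{1+\beta},\qquad R=\frac{\phi(0)^2\int_{-\infty}^0|x|\phi^2}{\big(\int_{-\infty}^0\phi^2\big)^2}.$$
On $x<0$ the function $\phi$ is increasing and is a multiple of $\Ai(z+\beta^{-1/3}|x|)$ for some $z$; thus $z\ge-\sigma$. On $[-\sigma,\infty)$ put $q=-\Ai'/\Ai\ge0$, so that $q'(z)=q(z)^2-z$ and $q''=2qq'-1$. Differentiation verifies that
$$\int_z^\infty\Ai^2=\Ai(z)^2q'(z),\qquad\int_z^\infty(x-z)\Ai(x)^2dx=\frac{\Ai(z)^2}3\big(q(z)-2zq'(z)\big).$$
As $R$ is invariant under dilations,
$$R=\frac{q-2zq'}{3q'^2}=\frac23-\frac{qq''}{3q'^2}.$$
Finally $q'''=2q'^2+2qq''$. If $q''$ were positive at some point, it would increase from there on, contradicting $q(z)/\sqrt z\to1$. So $q''\le0$ and $R\ge2/3$.
\end{proof}

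The value in the lemma is $0.618\ldots$. The one-sided profile $\beta=0$, which is that of a thin sector, gives only $0.583\ldots$.

\begin{proof}[Proof of Theorem \ref{th:vdb}]
We normalize $\|u\|_{L^2}=1$ and, in Steps 1--3, $\rho=1$.

\medskip
\textit{Step 1} (Rough bounds). The number $L_n$ is the minimal width of $\Omega$, so $L_n\sim1$, $\lambda_1\sim1$ and $L_k\gtrsim1$. Let $d_k$ be the width of $\Omega$ in the direction $e_k$. We claim that
\begin{equation}\label{eq:width}
d_k\lesssim L_k^3.
\end{equation}
This is clear for $k=n$. For $k<n$ choose $x$ with $V_k(x)<m_k+L_k^{-2}/2$; then $V_k(x)\lesssim1$. For any $z$ in the projection of $\Omega$ onto $E_k$, the cross-section over $(1-\varepsilon)x+\varepsilon z$ contains a translate of $(1-\varepsilon)\Omega_x$. Its eigenvalue is thus at most $(1-\varepsilon)^{-2}V_k(x)$, which is less than $m_k+L_k^{-2}$ for $\varepsilon=cL_k^{-2}$. Hence $\varepsilon d_k\le L_k$, proving \eqref{eq:width}.

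Since $|\Omega|\le d_1\cdots d_n$, \eqref{eq:norm} and \eqref{eq:width} give Beck's inequality \eqref{eq:beck}. Take coordinates $(t,y)\in\R\times\R^{n-1}$ in which a diameter lies on the $t$-axis, and let $e$ be its direction. Then $(e\cdot e_k)^2\le|e\cdot e_k|^{2/3}\le(d_k/D)^{2/3}$, so \eqref{eq:der} gives
\begin{equation}\label{eq:ut}
\|u_t\|_{L^2}\lesssim D^{-1/3}.
\end{equation}

Suppose the inequality of the theorem fails. Then there is a sequence of domains with $D\to\infty$ along which $D^{1/3}\|u\|_{L^\infty}^2$ stays above a number larger than $A_n^2$. We pass to subsequences freely. By \eqref{eq:beck}, $|\Omega|\lesssim D$. If $(t,y)\in\Omega$, then $\overline\Omega$ contains a triangle of area $D|y|/2$ and a unit ball, hence half of their Minkowski sum. So $|\Omega|\gtrsim D|y|$, and
\begin{equation}\label{eq:y}
|y|\lesssim1\qquad\mbox{on }\Omega.
\end{equation}
Also, $\Omega$ contains a circular cone of radius $1$ and height $D/2$, hence a cylinder of length $\sqrt D$ and radius $1-2/\sqrt D$. We may therefore assume $\lambda_1\to\lambda_\infty\le\mu$.

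\medskip
\textit{Step 2} (Reduction to the marginal). Put $h(t)=\int u(t,y)^2dy$. We claim that
\begin{equation}\label{eq:marg}
\|u\|_{L^\infty}^2\le(\psi(0)^2+o(1))\max h.
\end{equation}
By Theorem \ref{th:shape} and \eqref{eq:width}, the set $\{u\ge\|u\|_{L^\infty}/2\}$ contains a segment of length $d\to\infty$ starting at the maximum point. By log-concavity, $u\ge2^{-2/\sqrt d}\|u\|_{L^\infty}$ on its initial piece of length $2\sqrt d$. Let $p$ be the midpoint of that piece.

In a convex domain $|\nabla u|\le\sqrt{\lambda_1}\|u\|_{L^\infty}$ (Payne \& Stakgold \cite{ps}). So $u(p+\cdot)/\|u\|_{L^\infty}$ converges locally uniformly to a Lipschitz log-concave function $U\le1$ that equals $1$ on a line through the origin. By \eqref{eq:y} this line is $\R e$. Letting $\varepsilon\to0$ in $U((1-\varepsilon)x+te)\ge U(x)^{1-\varepsilon}$ shows that $U$ is independent of $t$. It solves $-\Delta U=\lambda_\infty U$ where it is positive. Hence $U(y)$ is the ground state of the bounded convex domain $\{U>0\}\subset\R^{n-1}$. Chiti's inequality \cite{chiti}, which is an equality for balls, states that
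$$\|U\|_{L^\infty}^2\le\psi(0)^2(\lambda_\infty/\mu)^{(n-1)/2}\int U^2dy.$$
The left side is $1$, and $\int U^2dy\le\liminf\max h/\|u\|_{L^\infty}^2$. This proves \eqref{eq:marg}.

Translate in $t$ so that $h$ is maximal at $0$. The diameter now has endpoints $(-bD,0)$ and $(aD,0)$ with $a,b\ge0$ and $a+b=1$; we may assume that $a$ and $b$ converge. Put
$$L=\left(\frac D{2\lambda_1}\right)^{1/3},\qquad f(\tau)=\sqrt{Lh(L\tau)}.$$
The function $f$ is log-concave by Pr\'ekopa's theorem, and $\int f^2=1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\big((\sqrt h)'\big)^2\le\int u_t^2\,dy,
\end{equation}
so $f$ is bounded in $H^1$ by \eqref{eq:ut}. By \eqref{eq:marg}, $\max f=f(0)\gtrsim1$, and log-concavity gives $f\lesssim e^{-c|\tau|}$. Thus $f\to f_\infty$ uniformly, in $L^2$ and weakly in $H^1$, where $f_\infty$ is continuous and log-concave with norm $1$.

\medskip
\textit{Step 3} (Pushing towards an endpoint). We use a localized inequality of Rellich--Pohozaev type. Fix $0\le\theta\in C_c^\infty(\R)$, on which constants may now depend. Put
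$$\eta(t)=\int_{t/L}^\infty\theta,\qquad X(t,y)=\eta(t)\,(t+bD,\,y).$$
For small $\varepsilon>0$ the map $T=\mathrm{id}-\varepsilon X$ moves points towards $(-bD,0)$, so it is a diffeomorphism of $\Omega$ onto a subset of $\Omega$. Define $u_\varepsilon\in H_0^1(\Omega)$ by $u_\varepsilon\circ T=u\,(\det\nabla T)^{-1/2}$. It has norm $1$, so its energy is at least $\lambda_1$. Differentiating the energy at $\varepsilon=0$ gives
$$2\int(\nabla X\,\nabla u)\cdot\nabla u+\int u\,\nabla u\cdot\nabla\operatorname{div}X\ge0,$$
that is,
$$2\int\eta|\nabla u|^2+2\int\eta'u_t\big((t+bD)u_t+y\cdot\nabla_yu\big)+\int uu_t\big((n+1)\eta'+(t+bD)\eta''\big)\ge0.$$
The eigenvalue equation gives $\int\eta|\nabla u|^2=\lambda_1\int\eta u^2-\int\eta'uu_t$. We have $|\eta'|\lesssim L^{-1}$ and $|\eta''|\lesssim L^{-2}$, and $|t|\lesssim L$ on the support of $\eta'$. With \eqref{eq:ut} and \eqref{eq:y} we obtain
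$$2\lambda_1\int\eta u^2+bD\int\big(2\eta'u_t^2+\eta''uu_t\big)\ge-CL^{-2}.$$
Since $\eta'\le0$ we may insert \eqref{eq:cs}. Using $D=2\lambda_1L^3$ and writing $s(\tau)=\int_{-\infty}^\tau f^2$, we find
$$b\int\big(2\theta f'^2+\theta'ff'\big)d\tau\le\int\theta s\,d\tau+CL^{-2}.$$
This passes to the limit, by weak lower semicontinuity of $\int\theta f'^2$. Where $f_\infty>0$ we have $2f_\infty'^2-(f_\infty f_\infty')'=-f_\infty^2(\log f_\infty)''$. So $f_\infty$ satisfies the inequality $bP\le s$ of Lemma \ref{lem:airy}. The other endpoint gives $aP\le1-s$ in the same way. By the lemma and \eqref{eq:marg},
$$\limsup D^{1/3}\|u\|_{L^\infty}^2\le\psi(0)^2(2\lambda_\infty)^{1/3}f_\infty(0)^2\le\psi(0)^2(2\mu)^{1/3}\,\frac{2^{-2/3}}\sigma=A_n^2.$$
This is a contradiction.

\medskip
\textit{Step 4} (Double cones). Let $\Omega=\{|y|<r(t)\}$ with $r=1-2|t|/D$, so that $\rho\to1$. Define $f$ as above, now with $L=(D/2\mu)^{1/3}$. Let $\phi$ be the normalized ground state of $-d^2/d\tau^2+2|\tau|$, with eigenvalue $E_0$, and put $\psi^t(y)=r^{-(n-1)/2}\psi(y/r)$. We have $\mu r^{-2}\ge\mu+2|t|/L^3$, with equality up to $O(L^{-4})$ for $t=O(L)$. For such $t$ also $\|\partial_t\psi^t\|_{L^2}=O(1/D)$. Testing with $g(t/L)\psi^t(y)$, $g\in C_c^\infty(\R)$, therefore gives
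$$\limsup L^2(\lambda_1-\mu)\le E_0.$$
Let $u^\perp(t,\cdot)$ be the component of $u(t,\cdot)$ orthogonal to $\psi^t$, and let $\gamma>0$ be the spectral gap of the unit ball of $\R^{n-1}$. Slicing and \eqref{eq:cs} give
$$L^2(\lambda_1-\mu)\ge\int\big(f'^2+2|\tau|f^2\big)d\tau+\gamma L^2\|u^\perp\|_{L^2}^2.$$
As $E_0$ is simple and isolated, $u^\perp\to0$ and $f\to\phi$ in $L^2$. Hence $L^{1/2}u(L\tau,y)\to\phi(\tau)\psi(y)$ in $L^2(\R^n)$, and
$$\liminf L\|u\|_{L^\infty}^2\ge\phi(0)^2\psi(0)^2=\frac{2^{-2/3}}\sigma\,\psi(0)^2.$$
This says that $\liminf D^{1/3}\|u\|_{L^\infty}^2\ge A_n^2$.
\end{proof}

We close with a limitation of Theorem \ref{th:shape}. For the Laplacian on planar convex domains, Beck \cite{beck2} showed that the length scales also govern the Hessian at the maximum point: there $-\partial_e^2u/u\sim\sum_k(e\cdot e_k)^2L_k^{-2}$. For convex potentials this fails when $n\ge5$. For large $L$ take
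$$\Omega=\{|t|<L,\ |y|<1\},\qquad V=\max\big(|y|,\,r+r|t|/L\big),\qquad r=L^{-2/n}.$$
Then $0\le V(t,y)-V(0,y)\le r\,1_{\{|y|<2r\}}$. Test with $\cos(\pi t/2L)$ times the ground state of the section $\{t=0\}$, which is uniformly bounded. This shows that $\lambda_1$ exceeds the least eigenvalue of the sections $\{t=\mathrm{const}\}$ by $O(L^{-2}+r^n)=O(L^{-2})$. By slicing and \eqref{eq:der}, $\sum_k(e\cdot e_k)^2L_k^{-2}\lesssim L^{-2}$ for the direction $e$ of the $t$-axis.

On the other hand, normalize $\max u=1$. By symmetry and log-concavity $u(0)=1$, and $v=-u_t$ is nonnegative for $t>0$ and vanishes at $t=0$. On the half ball $\{|x|<r,\ t>0\}$ we have $V<\lambda_1$, and $u\ge1/2$ by interior estimates. There
$$-\Delta v=(\lambda_1-V)v+V_tu\ge\frac r{2L}.$$
The maximum principle gives $v\ge t(r^2-|x|^2)/((4n+8)L)$. Hence $-u_{tt}(0)\gtrsim L^{-1-4/n}$, which is much larger than $L^{-2}$ when $n\ge5$.

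\end{document}
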